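\documentclass[12pt]{extarticle}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Ered}{E^{\mathrm{red}}_\chi}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\Lin}{Lin}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\rank}{rank}

\title{Euler Discriminants of Arrangements by Elementary Counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

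\begin{document}
\maketitle

\begin{abstract}
The Euler discriminant of a family of hyperplane complements consists of the parameters at which the signed Euler characteristic is not maximal. Fevola and Matsubara-Heo showed that it is cut out by minors of the coefficient matrix. We give short, self-contained proofs of both of their formulas. For sparse generic coefficients, one dimension count finds all factors of the principal $A$-determinant. For coefficients in an arbitrary subvariety, we write the Euler characteristic as a number of bases, and we order the hyperplanes so that a basis lost in the degeneration is among those counted.
\end{abstract}

\section{Introduction}
Complements of hyperplanes are the spaces on which the Euler integrals of Aomoto and Gelfand are defined. These are the integrals
\[
\int_\Gamma h_{k+1}^{s_{k+1}}\cdots h_n^{s_n}\,\alpha_1^{\nu_1}\cdots\alpha_k^{\nu_k}\,
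\frac{\mathrm d\alpha_1}{\alpha_1}\wedge\cdots\wedge\frac{\mathrm d\alpha_k}{\alpha_k},
\qquad h_j=z_{0j}+z_{1j}\alpha_1+\dots+z_{kj}\alpha_k,
\]
over twisted cycles $\Gamma$ on $X_z=(\CC^*)^k\setminus\{h_{k+1}\cdots h_n=0\}$. When the matrix $z=(z_{ij})$ moves in a variety $Z$, their singularities are governed by the \emph{Euler discriminant} $\nabla_\chi(Z)$, the set on which $(-1)^k\chi(X_z)$ falls below its maximum. This notion goes back to Esterov \cite{Esterov}. The main result of Fevola and Matsubara-Heo \cite{FM} is an equation for $\nabla_\chi(Z)$, which comes in two forms. We prove both.
\begin{enumerate}
\item[(1)] \emph{$Z$ is a coordinate subspace.} The equation is the principal $A$-determinant of an edge polytope, and \cite[Theorem~3.9]{FM} factors it into minors of $z$. The original proof uses the Ohsugi--Hibi description of the facets \cite{OH} and then treats five types of faces separately. We obtain the result, Theorem~\ref{thm:sparse}, from the single formula \eqref{eq:codim}, which holds for all faces. No classification of the faces is needed.
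\item[(2)] \emph{$Z$ is an arbitrary subvariety.} By \cite[Theorem~4.1]{FM}, the equation is the product of the minors that are not identically zero on $Z$, unless the Euler characteristic vanishes on all of $Z$. The original proof uses Orlik--Solomon algebras, the comparison theorem of \cite{ESV}, the count of critical points in \cite{Huh}, and an isomorphism between a cohomology group and the ring of functions on the critical set. Our proof of this result, Theorem~\ref{thm:general}, uses only linear algebra and the additivity and multiplicativity of $\chi$.
\end{enumerate}

The ingredients are classical, and we prove them in the form we need. In (1), the parametrization behind \eqref{eq:codim} is the Horn--Kapranov uniformization \cite{Kapranov}, and Lemma~\ref{lem:cofactors} goes back to Frobenius \cite{Frobenius}; see also \cite{BR} and \cite[Proposition~3.7]{FM}. The use of cofactors in the converse direction of Proposition~\ref{prop:discriminant} is as in \cite{FM}. The normal fan of this principal $A$-determinant was found earlier in \cite[Proposition~4.4]{GNP}.

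In (2), the signed Euler characteristic is Crapo's beta invariant \cite{Crapo67} of the matroid of the arrangement; see \cite{CHKO} for its role in algebraic statistics. Proposition~\ref{prop:count} is the Tutte--Crapo count of bases with internal activity one and external activity zero \cite{Tutte,Crapo69}. These bases were studied by Ziegler \cite{Ziegler} and, through fundamental graphs, by Gioan and Las Vergnas \cite{GLV}. Specializing $z$ gives a rank-preserving weak map of matroids. Inequalities for Tutte polynomials under such maps are due to Lucas \cite{Lucas} and to Cho and Oxley \cite{CO}, and they imply that the beta invariant cannot increase. Theorem~\ref{thm:general} requires a strict decrease. We claim no priority for this as a statement about matroids. Our point is that it follows at once if the order defining the activities is chosen \emph{after} the degeneration.

For much more general families, Matsubara-Heo \cite{MH} has since shown with $D$-modules that a non-empty Euler discriminant has pure codimension one. We do not revisit that result, nor the comparison with singular loci in \cite[Section~5]{FM}.

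\medskip
\noindent\textbf{Outline.} Section~\ref{sec:definitions} fixes the definitions. Sections~\ref{sec:sparse} and~\ref{sec:general} treat cases (1) and (2), and they are independent of each other. We end with an example from cosmology.

\section{Discriminants of a family of arrangements}\label{sec:definitions}

\subsection{Euler discriminant}
Let $V_1=\{0,\dots,k\}$ and $V_2=\{k+1,\dots,n\}$ index the rows and the columns of a complex matrix $z$. We read the columns of
\begin{equation}\label{eq:matrix}
[\,\mathrm{Id}_{k+1}\mid z\,]
\end{equation}
as linear forms $h_0,\dots,h_n$ in $\alpha_0,\dots,\alpha_k$. They may be zero or proportional. Put
\[
X_z=\PP^k\setminus\{h_0\cdots h_n=0\},\qquad \chi_z=(-1)^k\chi(X_z).
\]
For a subvariety $Z\subset\CC^{V_1\times V_2}$, we set
\[
\chi^*=\max_{z\in Z}\chi_z,\qquad \nabla_\chi(Z)=\{z\in Z\mid \chi_z<\chi^*\}.
\]
The submatrix of $z$ with rows $I\subset V_1$ and columns $J\subset V_2$ is denoted $z_{I,J}$.

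\subsection{Principal A-determinant}
For a finite set $A\subset\ZZ^{n+1}$ in an affine hyperplane that misses the origin, let $\nabla_{\!A}\subset\CC^A$ be the closure of the set of $z$ for which $\sum_{a\in A}z_a\alpha^a$ has a critical point in $(\CC^*)^{n+1}$. If $\nabla_{\!A}$ is a hypersurface, $\Delta_A$ is its reduced equation. Otherwise $\Delta_A=1$. As in \cite{FM}, we define the \emph{principal $A$-determinant}, up to a non-zero constant, by
\begin{equation}\label{eq:EA}
E_A=\prod_{Q}\Delta_{A\cap Q}^{\,i(Q,A)\cdot u(S(A)/Q)},
\end{equation}
where $Q$ runs over the non-empty faces of $\Conv(A)$; compare \cite[Chapter~10, Theorem~1.2]{GKZ}. Here $i(Q,A)$ is the index of $\Lin_\ZZ(A\cap Q)$ in $\Lambda_Q=\ZZ^{n+1}\cap\Lin_\RR(Q)$, and $S(A)/Q$ is the semigroup generated by $A$ and $0$ in $\ZZ^{n+1}/\Lambda_Q$. The \emph{subdiagram volume} $u(S)$ is the volume of $\Conv(S)\setminus\Conv(S\setminus\{0\})$, normalized by the lattice that $S$ generates, with $u(\{0\})=1$.

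\section{Sparse arrangements and a dimension count}\label{sec:sparse}
Let $G$ be a connected bipartite graph with parts $V_1,V_2$, whose edges mark the entries of $z$ that may be non-zero. Its \emph{edge polytope} $P_G$ is the convex hull of
\[
A_G=\{e_i+e_j\mid ij\in E(G)\}\subset\ZZ^{n+1}.
\]

\subsection{The discriminant of a subgraph}
Let $H$ be a non-empty subgraph of $G$ without isolated vertices, with parts $I\subset V_1$ and $J\subset V_2$. We write $\CC^H$ for the space of $I\times J$ matrices supported on $E(H)$. The polynomial with support $A_H$ and coefficients $z\in\CC^H$ is the bilinear form $x^Tzy$. Hence $\nabla_{\!A_H}$ is the closure of the projection to $\CC^H$ of
\[
Y_H=\{(x,y,z)\in(\CC^*)^I\times(\CC^*)^J\times\CC^H\mid x^Tz=0,\ zy=0\}.
\]
Let $N(W)$ be the set of neighbors in $H$ of a set $W\subset I$. When $H$ is connected and $|I|=|J|$, the condition introduced in \cite{FM} reads
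\begin{itemize}
\item[$(*)$] $|N(W)|>|W|$ for every non-empty proper subset $W$ of $I$.
\end{itemize}
We use Hall's theorem \cite{Hall}: a bipartite graph with parts of equal size has a perfect matching if and only if each subset $W$ of the first part has at least $|W|$ neighbors. By convention, the cofactor of a $1\times1$ matrix is $1$.

\begin{lemma}\label{lem:cofactors}
Let $H$ be connected with $|I|=|J|$. Then $(*)$ holds if and only if no cofactor of $z$ vanishes identically on $\CC^H$. In that case, $\det(z)$ is an irreducible polynomial on $\CC^H$.
\end{lemma}

\begin{proof}
The monomials of the $(i,j)$ cofactor correspond to the perfect matchings of $H\setminus\{i,j\}$. By Hall's theorem, this cofactor is zero exactly when $|N(W)\setminus\{j\}|<|W|$ for some $W\subset I\setminus\{i\}$. Such a set $W$ violates $(*)$. Conversely, a set $W$ violating $(*)$ has this property for any $i\in I\setminus W$ and $j\in N(W)$.

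Assume $(*)$. Every edge variable occurs in $\det(z)$, because the corresponding partial derivative is a cofactor. Suppose $\det(z)=pq$. The determinant is homogeneous of degree one in the variables at any given vertex, so only one of $p,q$ involves those variables. This factor is the same for adjacent vertices, hence for all vertices, and the other factor is constant.
\end{proof}

\begin{proposition}\label{prop:discriminant}
The variety $\nabla_{\!A_H}$ is a hypersurface in $\CC^H$ if and only if $H$ is connected, $|I|=|J|$, and $(*)$ holds. In that case, $\Delta_{A_H}=\det(z)$.
\end{proposition}

\begin{proof}
Let $H$ have $c$ connected components. In the coordinates $w_{ij}=x_iz_{ij}y_j$, the equations of $Y_H$ say that all row and column sums of $w$ are zero. Such matrices $w$ form the cycle space of $H$, with edges oriented from $I$ to $J$, which has dimension $|E(H)|-|I|-|J|+c$. Thus $Y_H$ is the product of this vector space with $(\CC^*)^{I\cup J}$, and it is irreducible of dimension $|E(H)|+c$. Its fiber over a generic $z\in\nabla_{\!A_H}$ is a non-empty open subset of $\ker z^T\times\ker z$. Therefore
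\begin{equation}\label{eq:codim}
\codim\nabla_{\!A_H}=\dim\ker z^T+\dim\ker z-c.
\end{equation}
Take $(x,y)$ in this fiber. The restrictions of $x$ and $y$ to the components of $H$ show that both kernels have dimension at least $c$. So codimension one forces $c=1$, $\ker z^T=\CC x$ and $\ker z=\CC y$. Then $|I|=\rank(z)+1=|J|$, and the adjugate $\adj(z)$ is a non-zero multiple of $yx^T$. This matrix has no zero entry, so $(*)$ holds by Lemma~\ref{lem:cofactors}.

Conversely, assume the three conditions. By Lemma~\ref{lem:cofactors}, $\det(z)$ is irreducible and the cofactors are non-zero polynomials of smaller degree. Hence $\adj(z)$ has no zero entry at a generic point $z$ of $\{\det=0\}$. A row $x^T$ and a column $y$ of $\adj(z)$ then give $(x,y,z)\in Y_H$. Thus $\{\det=0\}\subset\nabla_{\!A_H}$, and the opposite inclusion follows from $zy=0$.
\end{proof}

\subsection{The product formula}
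Write $G_{I\cup J}$ for the subgraph of $G$ induced on $I\cup J$, and $Q_{I,J}$ for its edge polytope. We are ready for the first formula.

\begin{theorem}[{\cite[Theorem~3.9]{FM}}]\label{thm:sparse}
For a connected bipartite graph $G$,
\[
E_{A_G}(z)=\prod_{I,J}\det(z_{I,J})^{u(S(A_G)/Q_{I,J})}.
\]
The product is over the non-empty sets $I\subset V_1$, $J\subset V_2$ of equal size for which $G_{I\cup J}$ is connected and satisfies $(*)$.
\end{theorem}

\begin{proof}
For each non-empty face $Q$ of $P_G$ we have $A_G\cap Q=A_H$ for a unique subgraph $H$ without isolated vertices. By Proposition~\ref{prop:discriminant}, only connected $H$ contribute to \eqref{eq:EA}. Let $H$ be connected, with parts $I,J$, and let $Q$ be the set on which a linear functional $\phi$ is maximal. Since $\phi(e_i)+\phi(e_j)$ is the same for all edges of $H$, the function $v\mapsto\phi(e_v)$ is constant on $I$ and on $J$. So every edge of $G$ between $I$ and $J$ attains the maximum, and $H=G_{I\cup J}$. Conversely, every $Q_{I,J}$ in the statement is a face, namely the one maximizing the sum of the coordinates in $I\cup J$. Proposition~\ref{prop:discriminant} now gives the stated list of factors.

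For these faces, passing to $\ZZ^{n+1}/\Lin_\ZZ(A_H)$ identifies all $e_i$ with $i\in I$ and all $-e_j$ with $j\in J$, and imposes no other relation. The quotient is free, so $i(Q_{I,J},A_G)=1$.
\end{proof}

\section{Rooted bases and Euler discriminants}\label{sec:general}

\subsection{Counting bases}
A \emph{configuration} is a non-empty finite family $h=(h_i)_{i\in T}$ of linear forms on a complex vector space $L$ that spans the dual space $L^*$. We allow $L=0$. Set
\[
X(h)=\PP(L)\setminus\bigcup_{i\in T}\{h_i=0\},\qquad \beta(h)=(-1)^{\dim L-1}\chi(X(h)).
\]
Let $\cB(h)$ be the set of \emph{bases} of $h$, that is, the subsets of $T$ that index a basis of $L^*$. The \emph{fundamental graph} $F_h(B)$ of a basis $B$ has vertex set $T$, and two vertices $i,j$ are adjacent when the symmetric difference $B\mathbin{\triangle}\{i,j\}$ is a basis. Equivalently, $i\in B$ is joined to $j\notin B$ when $h_i$ occurs in the expansion of $h_j$ in the basis $B$.

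The first lemma is the vanishing of the beta invariant on direct sums \cite{Crapo67}.

\begin{lemma}\label{lem:zero}
If $F_h(B)$ is disconnected for some basis $B$, then $\beta(h)=0$.
\end{lemma}

\begin{proof}
We may assume that no form is zero, since otherwise $X(h)$ is empty. Split $T$ into non-empty sets $T_1,T_2$ with no edge between them. The coordinates $(h_i)_{i\in B}$ split accordingly. This gives $L=L_1\oplus L_2$, where the forms indexed by $T_a$ depend only on the component $v_a\in L_a$. Let $X_a\subset\PP(L_a)$ be the complement that these forms define, and pick $i_a\in T_a$. The map
\[
[v_1+v_2]\longmapsto\bigl([v_1],\,[v_2],\,h_{i_1}(v_1)/h_{i_2}(v_2)\bigr)
\]
is an isomorphism $X(h)\simeq X_1\times X_2\times\CC^*$, and $\chi(\CC^*)=0$.
\end{proof}

Given a total order on $T$, we call a basis $B$ \emph{rooted} if $\min T\in B$ and every other element of $T$ has a smaller neighbor in $F_h(B)$. Let $\cR(h)$ be the set of rooted bases.

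\begin{proposition}\label{prop:count}
For every total order on $T$, we have $\beta(h)=|\cR(h)|$.
\end{proposition}

\begin{proof}
We use induction on $|T|$. If $|T|=1$, both sides equal $\dim L\in\{0,1\}$. Let $|T|>1$ and $m=\max T$. If $h_m=0$, or if the other forms do not span $L^*$, then $m$ lies in no basis or in every basis. It is then isolated in every fundamental graph, so $\cR(h)$ is empty, and $\beta(h)=0$ by Lemma~\ref{lem:zero}.

Otherwise, $h'=(h_i)_{i\ne m}$ and its restriction $h''$ to the hyperplane $\ker h_m$ are configurations. From $X(h')=X(h)\sqcup X(h'')$ we get
\[
\beta(h)=\beta(h')+\beta(h'').
\]
The map $B\mapsto B\setminus\{m\}$ identifies the bases of $h$ avoiding $m$ with $\cB(h')$, and those containing $m$ with $\cB(h'')$. In both cases, its effect on the fundamental graph is to delete the vertex $m$. This does not change the smaller neighbors of any other vertex. Moreover, $m$ always has a neighbor in $F_h(B)$, necessarily a smaller one: if $m\notin B$ this is because $h_m\neq0$, and if $m\in B$ it is because the other forms span $L^*$. Hence $B$ is rooted if and only if its image is, and $|\cR(h)|=|\cR(h')|+|\cR(h'')|$.
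\end{proof}

\subsection{The determinantal equation}
Let $Z\subset\CC^{V_1\times V_2}$ be an irreducible subvariety. Let $\Ered$ be the product of all square minors $\det(z_{I,J})$ that do not vanish identically on $Z$. We come to the second formula.

\begin{theorem}[{\cite[Theorem~4.1]{FM}}]\label{thm:general}
If $\chi_z>0$ for some $z\in Z$, then
\[
\nabla_\chi(Z)=\{z\in Z\mid \Ered(z)=0\}.
\]
\end{theorem}

\begin{proof}
Write $\cB(z)$, $F_z(B)$ and $\cR(z)$ for the objects attached to the configuration \eqref{eq:matrix}, so that $\chi_z=|\cR(z)|$ for every order on $T=\{0,\dots,n\}$. The maximal minor of \eqref{eq:matrix} on the columns $(V_1\setminus I)\cup J$ is $\pm\det(z_{I,J})$, where the empty minor is $1$. Since $Z$ is irreducible, there is $z^*\in Z$ with $\Ered(z^*)\neq0$. For all $z\in Z$ we then have
\[
\cB(z)\subset\cB(z^*),\quad\text{with equality if and only if }\Ered(z)\ne0.
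\]
Being rooted only requires certain sets to be bases. Hence $\cR(z)\subset\cR(z^*)$ for every order, with equality if $\Ered(z)\neq0$. It follows that $\chi_{z^*}=\chi^*>0$, and that $\chi_z=\chi^*$ whenever $\Ered(z)\ne0$.

Now let $\Ered(z)=0$, and pick $B\in\cB(z^*)\setminus\cB(z)$. The graph $F_{z^*}(B)$ is connected by Lemma~\ref{lem:zero}. Order $T$ by increasing distance in this graph from a fixed element of $B$, breaking ties arbitrarily. For this order, $B\in\cR(z^*)$. But $B\notin\cR(z)$, since $B$ is not a basis at $z$. Therefore $\chi_z=|\cR(z)|<|\cR(z^*)|=\chi^*$.
\end{proof}

\begin{remark}
Irreducibility of $Z$ is implicit in \cite{FM}, and we used it only to find $z^*$. The proof therefore applies to any set of matrices $Z$ with $\chi^*>0$ on which $\Ered$ is not identically zero. The last condition is also necessary, because $\nabla_\chi(Z)\ne Z$.
\end{remark}

The proof also gives the size of the drop: for any fixed order, $\chi^*-\chi_z=|\cR(z^*)\setminus\cR(z)|$.

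\begin{example}[$n=5$, $k=2$]
The cosmological two-site chain from the appendix of \cite{FM} is the family
\[
z=\begin{bmatrix}X_1+X_2&X_1+Y&X_2+Y\\1&1&0\\1&0&1\end{bmatrix}.
\]
For generic parameters, all triples except $014$ and $025$ are bases. Four of them are rooted for the order $0<1<\dots<5$. Each stays rooted exactly where the polynomial below it is non-zero:
\[
\begin{array}{c|c|c|c}
023&034&035&045\\ \hline
X_1+X_2&(X_1+Y)(X_2-Y)&(X_1-Y)(X_2+Y)&(X_1+Y)(X_2+Y)\,Y
\end{array}
\]
Thus $\chi^*=4$, and at every point $\chi_z$ is the number of these polynomials that do not vanish. Their product
\[
(X_1+X_2)(X_1+Y)^2(X_2+Y)^2(X_1-Y)(X_2-Y)\,Y
\]
is the Euler discriminant computed in \cite{FM}, including its multiplicities.
\end{example}

\end{document}
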